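\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\operatorname{res}}

\title[Minimal surfaces with three planar ends]{Minimal surfaces in $\mathbb{R}^4$ with three planar ends:\\ sharp holomorphicity and desingularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Yeon proved that a complete minimal torus in $\R^4$ with three embedded planar ends is holomorphic if its ends are parallel to those of the Lagrangian catenoid and its waist plane. We extend this to every triple of distinct complex lines whose Bargmann invariant has nonnegative real part, and show that this threshold is sharp. For almost every triple of complex lines we prove holomorphicity with no assumption on the genus. In the other direction, for every $g\geq1$ we construct an embedded non-holomorphic minimal surface of genus $g$ with three planar ends and $4(g+1)$ symmetries. These surfaces converge to the union of the Lagrangian catenoid and its waist plane. For $g\geq2$ they are the only embedded ones with three planar ends and that many symmetries.
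\end{abstract}

\maketitle

\section{Introduction}

The Costa--Hoffman--Meeks surfaces \cite{C,HM1} are the basic examples of complete embedded minimal surfaces in $\R^3$ with finite total curvature and positive genus. The one of genus $g$ has three ends and $4(g+1)$ symmetries, and these properties single it out \cite{HM1}. As $g\to\infty$, suitably scaled copies approach a catenoid together with the plane through its waist \cite{HM2}.

A counterpart of the catenoid in $\R^4$ is the Lagrangian catenoid $\{ZW=1\}\subset\C^2$. We use the coordinates $u=Z+\overline W$ and $w=i(Z-\overline W)$, which differ from $(Z,W)$ by a similarity. From now on, $\C^2$ carries the complex structure of $(u,w)$. The Lagrangian catenoid becomes
\begin{align}\label{LC}
\Sigma_{LC}=\left\{\left(y^{-1}+\bar y,\ i(y^{-1}-\bar y)\right)\ \middle|\ y\in\C\setminus\{0\}\right\}.
\end{align}
Its asymptotic planes are $Q_1=\{w=iu\}$ and $Q_3=\{w=-iu\}$, and its waist circle $\{|u|=2,\ w=0\}$ lies in $Q_2=\{w=0\}$. All three planes are complex lines.

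By a \emph{three-ended surface} we mean a connected, complete, oriented, immersed minimal surface in $\R^4$ with finite total curvature and exactly three ends, all of them embedded and planar. A \emph{rotation} of such a surface is an orientation-preserving automorphism that preserves each end and is induced by a rigid motion.

Three-ended surfaces of genus $0$ are holomorphic for some orthogonal complex structure; see \cite[Proposition 10.7]{MPW}. Those of genus $1$ cannot lie in $\R^3$ \cite{KS}. Looking for a desingularization of $\Sigma_{LC}\cup Q_2$, Lee and Yeon studied three-ended surfaces with ends parallel to $Q_1,Q_2,Q_3$. They proved that such a surface is holomorphic if its genus is $1$ \cite[Theorem 1]{LY1}. They also proved that there is no embedded one of genus $g\geq2$ with at least $4(g+1)$ symmetries \cite{LY2}. Later they constructed analogues of the Costa--Hoffman--Meeks surfaces in $\R^5$, with two ends of logarithmic growth \cite{LY3}.

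In this paper we allow the planes to vary. For complex lines $L_j=\C a_j$ with $|a_j|=1$, let
\begin{align*}
\B(L_1,L_2,L_3):=\re\left(\langle a_1,a_2\rangle\langle a_2,a_3\rangle\langle a_3,a_1\rangle\right),
\end{align*}
where $\langle\cdot,\cdot\rangle$ is the Hermitian product. This is the real part of the invariant of Bargmann \cite{B}. If $L_j$ corresponds to the point $p_j$ of the unit sphere $S^2\simeq\PP^1$, then $8\B=|p_1+p_2+p_3|^2-1$. Since $Q_1\perp Q_3$, we have $\B(Q_1,Q_2,Q_3)=0$. The triple of \cite{LY1,LY2} is therefore a borderline case of our first result.

\begin{mainthm}\label{thmA}
Let $S$ be a three-ended surface of genus $g$ whose ends are parallel to distinct complex lines with $\B(L_1,L_2,L_3)\geq0$.
\begin{itemize}
\item[(1)] If $g=1$, then $S$ is a smooth complex cubic curve.
\item[(2)] If $g\geq2$, then $S$ has no rotation of order at least $g+1$.
\end{itemize}
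The bound $0$ is sharp: for every $\varepsilon>0$ there is a non-holomorphic three-ended surface of genus $1$ whose ends are parallel to distinct complex lines with $\B>-\varepsilon$.
\end{mainthm}

Part (1) contains \cite[Theorem 1]{LY1}. Part (2) contains the theorem of \cite{LY2}, because in that setting the rotations form a cyclic subgroup of index at most $4$ in the symmetry group. It also applies to immersed surfaces. Both parts have the same proof. We express the period conditions through two averages of a positive measure on a cylinder, and we find the sign of $\B$ by comparing this measure with its reflections.

For a generic triple, no assumption on the genus, the symmetries or the sign of $\B$ is needed.

\begin{mainthm}\label{thmB}
For almost every $(L_1,L_2,L_3)\in(\PP^1)^3$, every three-ended surface with ends parallel to $L_1,L_2,L_3$ is a complex cubic curve. In particular, its genus is at most $1$.
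\end{mainthm}

Exceptional triples occur in every positive genus. They include the asymptotic planes of a desingularization of $\Sigma_{LC}\cup Q_2$, which exists once two of the ends are tilted by an angle of order $1/g$.

\begin{mainthm}\label{thmC}
For $g\geq1$, put $\nu=\frac1{g+1}$ and
\begin{align}\label{tg}
t_g:=\frac{\Gamma\left(1+\frac\nu2\right)\Gamma\left(\frac12-\frac\nu2\right)}{\Gamma\left(1-\frac\nu2\right)\Gamma\left(\frac12+\frac\nu2\right)}=1+\frac{2\log2}{g+1}+O(g^{-2}).
\end{align}
There are embedded three-ended surfaces $S_g$ of genus $g$ with the following properties.
\begin{itemize}
\item[(1)] The asymptotic planes of $S_g$ are $\{w=\pm it_gu\}$ and $\{w=0\}$. The surface is invariant under a dihedral group of order $4(g+1)$, and it is not holomorphic for any orthogonal complex structure.
\item[(2)] As $g\to\infty$, $S_g$ converges to $\Sigma_{LC}\cup Q_2$ locally in the Hausdorff sense, and smoothly with multiplicity one away from the waist circle.
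\item[(3)] If $g\geq2$, every embedded three-ended surface of genus $g$ with at least $4(g+1)$ symmetries is similar to $S_g$.
\end{itemize}
\end{mainthm}

Part (3) makes no assumption on the asymptotic planes. It is the analogue in $\R^4$ of the uniqueness theorem of \cite{HM1}. Like the surfaces of \cite{LY3}, $S_g$ is conformally a Costa--Hoffman--Meeks surface.

We do not decide whether a three-ended surface of genus $g\geq2$ with few symmetries can have $\B\geq0$. This remains open for the particular triple $Q_1,Q_2,Q_3$.

The paper is arranged as follows. Section \ref{sec2} attaches a sign to each end and settles the case of equal signs. Sections \ref{sec3} and \ref{sec4} prove Theorems \ref{thmA} and \ref{thmB}. Section \ref{sec5} constructs $S_g$ and proves its embeddedness and convergence. Section \ref{sec6} proves its uniqueness.

\section{Weierstrass Data for Ends Parallel to Complex Lines}\label{sec2}

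\subsection{Positive and negative ends}
A three-ended surface is the image of a conformal harmonic immersion
\begin{align*}
X=(u,w):\Sigma\setminus\{q_1,q_2,q_3\}\to\C^2,
\end{align*}
where $\Sigma$ is a closed Riemann surface \cite{CO}. We arrange the Weierstrass data into the $\C^2$-valued meromorphic forms $\alpha=\partial X$ and $\beta=\partial\overline X$. They have no common zero, and
\begin{align}\label{conf}
dX=\alpha+\overline\beta,\qquad \alpha\cdot\beta=0,
\end{align}
where the dot is the complex bilinear product. Conversely, a pair with no common zero and with $\alpha\cdot\beta=0$ defines a minimal immersion whenever $\alpha+\overline\beta$ is exact.

By \cite[Proposition 2.1]{L}, the ends are embedded and planar if and only if $(\alpha,\beta)$ has a pole of order exactly two, with no residue, at each $q_j$. In a holomorphic coordinate $s$ centered at $q_j$, this means that
\begin{align*}
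X=A/s+A'/\bar s+h,\qquad (A,A')\neq(0,0),
\end{align*}
with $h$ harmonic near $s=0$. By (\ref{conf}), $\langle A,A'\rangle=0$. Hence the end is parallel to a complex line exactly when $A'=0$ or $A=0$. We call it \emph{positive} in the first case and \emph{negative} in the second, and we write
\begin{align}\label{AB}
\begin{cases}
X=A_j/s+h,\quad B_j:=\partial_{\bar s}h(0)&\text{at a positive end},\\
X=A_j/\bar s+h,\quad B_j:=\partial_{s}h(0)&\text{at a negative end}.
\end{cases}
\end{align}
The coefficient of $s^{-2}$ in $\alpha\cdot\beta$ gives
\begin{align}\label{orth}
\langle A_j,B_j\rangle=0.
\end{align}

We call $X$ \emph{mixed} if its ends are parallel to complex lines $L_1,L_2,L_3$, not necessarily distinct, and their signs are not all equal. Reversing the orientation of $\Sigma$ changes all the signs. For a mixed surface we may therefore always assume that $q_1,q_3$ are positive and $q_2$ is negative. If the lines are distinct, the three oriented planes have pairwise intersection numbers $+1,-1,-1$. In that case $X$ is not holomorphic for any orthogonal complex structure.

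\subsection{Ends of equal sign}
For a form $\phi=\phi_0\,ds$, let $|\phi|^2$ denote $|\phi_0|^2$ times the area element of the coordinate $s$. Thus $\overline\phi\wedge\phi=2i|\phi|^2$. The next two lemmas are a version of the classical argument by which the K\"ahler form calibrates complex curves.

\begin{lemma}\label{energy}
Let $f$ be a complex-valued harmonic function on $\Sigma\setminus\{q_1,q_2,q_3\}$. Suppose that $f=a_j/s+h_j$ near $q_j$, with $h_j$ smooth, and put $b_j=\partial_{\bar s}h_j(0)$. Then
\begin{align*}
\int_\Sigma|\partial\overline f|^2=-\pi\sum_ja_j\overline{b_j}.
\end{align*}
\end{lemma}
\begin{proof}
The form $\phi=\partial\overline f$ is holomorphic on $\Sigma$ and equals $\overline{b_j}\,ds$ at $q_j$. Apply Stokes' theorem to $d(f\phi)=\overline\phi\wedge\phi$ outside small disks about the $q_j$.
\end{proof}

\begin{lemma}\label{equal}
If the ends are parallel to complex lines and are all positive, then $X$ is holomorphic. If $X$ is holomorphic, and either $X$ is injective or the three lines are distinct, then its image is a cubic curve and $g\leq1$. This cubic is smooth when $g=1$.
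\end{lemma}
\begin{proof}
Applying Lemma \ref{energy} to $u$ and $w$ and using (\ref{orth}), we obtain $\beta=0$.

A holomorphic $X$ has three simple poles, so it extends to a map $\Sigma\to\PP^2$ under which a line pulls back to a divisor of degree $3$. Under either hypothesis this map is birational onto its image. The image is thus an irreducible cubic with normalization $\Sigma$, and the remaining assertions follow from the genus formula.
\end{proof}

\begin{lemma}\label{indep}
Let $X$ be mixed, and suppose that $g\geq1$ or $L_1\neq L_3$. Then the two components of $\beta$ are linearly independent.
\end{lemma}
\begin{proof}
Otherwise $\partial\overline w=0$ after a unitary change of coordinates, and (\ref{conf}) gives $\partial u\,\partial\overline u=0$. Since $\beta$ has a pole at $q_2$, it follows that $\partial u=0$. Thus $\overline u$ is meromorphic, with a single simple pole at $q_2$. This forces $g=0$ and $L_1=L_3=\{u=0\}$.
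\end{proof}

\section{Holomorphicity of Tori and Cyclic Covers}\label{sec3}
In this section, we prove Theorem \ref{thmA}. We first determine the Weierstrass data of a mixed surface with a rotation of large order. We then compute the periods and deduce that $\B<0$. The last subsection treats sharpness.

\subsection{The Weierstrass data}
In genus one, the rotation is automatic.

\begin{lemma}\label{central}
Let $X$ be mixed and $g=1$. After a translation, $X\circ\rho=-X$ for a holomorphic involution $\rho$ fixing $q_1,q_2,q_3$.
\end{lemma}
\begin{proof}
Write $\Sigma=\C/\Lambda$, with coordinate $s$ and $q_2=0$. Then $\beta=(b_0+b_1\wp)\,ds$, where $b_0,b_1\in\C^2$ are independent by Lemma \ref{indep}. With the notation $(x_1,x_2)^\perp=(-x_2,x_1)$, equation (\ref{conf}) gives
\begin{align*}
\alpha=f\,(b_0^\perp+b_1^\perp\wp)\,ds
\end{align*}
for a meromorphic function $f$. For $j=1,3$, the function $f$ has a double pole at $q_j$, with Laurent coefficients $f_{-2}\neq0$ and $f_{-1}$. Hence
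\begin{align*}
0=\res_{q_j}\alpha=f_{-1}\left(b_0^\perp+b_1^\perp\wp(q_j)\right)+f_{-2}\,\wp'(q_j)\,b_1^\perp,
\end{align*}
which implies $\wp'(q_j)=0$. So $\rho(s)=-s$ fixes all three ends. The map $X+X\circ\rho$ is harmonic with no singularities, hence constant.
\end{proof}

The use of the Riemann--Hurwitz formula in the next proposition follows \cite{HM1} and \cite{LY1,LY2}.

\begin{prop}\label{normal}
Let $X$ be mixed and $g\geq1$. Suppose that $X\circ\rho=\lambda X$, where $\lambda\in\C$ and $\rho$ is a holomorphic automorphism of order $N\geq g+1$ fixing $q_1,q_2,q_3$. Then $N=g+1$, and $\Sigma$ is the curve
\begin{align}\label{curve}
y^N=\tfrac12\left(z+z^{-1}\right)-\cosh\zeta_1,\qquad\sinh\zeta_1\neq0,
\end{align}
with $z$ the quotient map by $\rho$. The ends $q_1,q_2,q_3$ lie over $z_1=e^{\zeta_1}$, $\infty$ and $z_3=e^{-\zeta_1}$. After a unitary transformation and a scaling,
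\begin{align}\label{data}
\alpha=(b,\ z-z_0)\left(\ell_1+\frac{\ell_0}{z}\right)\frac{dz}{y^{N+1}z},\qquad
\beta=(z-z_0,\ -b)\,\omega,\qquad \omega:=\frac{dz}{y^{N-1}z},
\end{align}
for some $b>0$ and $z_0,\ell_0,\ell_1\in\C$.
\end{prop}
\begin{proof}
By (\ref{AB}), $\rho$ acts on the tangent lines at $q_1,q_2,q_3$ by $\lambda^{-1},\lambda,\lambda^{-1}$. In particular, $\lambda$ is a primitive $N$-th root of unity. Let $g'$ be the genus of $\Sigma/\langle\rho\rangle$, and let $e$ be the total branching away from the ends. Then
\begin{align*}
2N-4\geq2g-2=N(2g'-2)+3(N-1)+e.
\end{align*}
Thus $g'=0$ and $e\leq N-1$. Each branch value contributes at least $N/2$, so there is at most one besides the images of the ends.

Choose a nonzero meromorphic function $y$ with $y\circ\rho=\lambda^{-1}y$. Then $y^N$ is a rational function on the quotient. Modulo $N$, its orders are $1,-1,1$ at the ends and $0$ at the unbranched values. The orders sum to zero, so there is a fourth branch value, at which the order is $-1$ modulo $N$. It is totally ramified, and we call the point above it $q_0$. Hence $e=N-1$ and $N=g+1$.

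Choose a coordinate $z$ on the quotient with $z(q_0)=0$, $z(q_2)=\infty$ and $z(q_1)z(q_3)=1$. After multiplying $y$ by a rational function of $z$, we obtain (\ref{curve}).

The forms $\omega$ and $\omega':=dz/(yz)$ satisfy $\rho^*\omega=\lambda^{-1}\omega$ and $\rho^*\omega'=\lambda\omega'$. Their divisors are $(N-2)(q_0+q_2)$ and $(N-2)(q_1+q_3)$. So $\beta/\omega$ is rational in $z$, with a simple pole at $\infty$ and no other pole. By Lemma \ref{indep}, it can be normalized as in (\ref{data}).

Now (\ref{conf}) gives $\alpha=(b,z-z_0)\eta$ for a meromorphic form $\eta$. The ratio $\eta/\omega'$ is rational in $z$, with simple poles at $z_1,z_3$ and no others. It vanishes at $\infty$ because $\alpha$ is regular at $q_2$. This gives the stated form of $\alpha$.
\end{proof}

\subsection{Period computation}
Write $\nu=1/N$, $z=e^\zeta$, $\zeta=r+i\theta$ and $\zeta_1=r_1+i\theta_1$. The push-forward of $|\omega|^2$ to the cylinder $\C/2\pi i\mathbb Z$ is a multiple of the finite measure
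\begin{align*}
d\mathfrak m=|\cosh\zeta-\cosh\zeta_1|^{2\nu-2}\,dr\,d\theta.
\end{align*}
Let $\M[f]$ be the mean of $f$ with respect to $\mathfrak m$, taken as a limit over $|r|\leq R$. Since $\mathfrak m$ is invariant under $\zeta\mapsto-\zeta$, we may define
\begin{align*}
c:=\M[z]=\M[1/z]=\M[\cosh\zeta],\qquad k:=\M[\bar z/z]=\M[\cos2\theta]\in(-1,1).
\end{align*}
The integrals defining $c$ converge absolutely if $N\geq3$. If $N=2$, the limits exist because the leading terms have mean zero in $\theta$.

\begin{lemma}\label{periods}
Let $\alpha,\beta$ be given by (\ref{data}), and put $\sigma:=b^2+|z_0|^2$. If $\alpha+\overline\beta$ is exact, then
\begin{align}\label{P}
\sigma+k=2\re(\overline{z_0}\,c),\qquad \overline{z_0}+kz_0=\overline c+\sigma c,
\end{align}
and $\ell_0,\ell_1$ are determined by $N$, $\cosh\zeta_1$, $z_0$ and $b$. Conversely, if $N=2$ and (\ref{P}) holds, then $\alpha+\overline\beta$ is exact for suitable $\ell_0,\ell_1$.
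\end{lemma}
\begin{proof}
Let $f=1$ or $f=1/z$. The forms $\alpha$, $\beta$ and $f\omega$ have no residues, since they are eigenforms of $\rho$ with eigenvalue different from $1$ and their poles are fixed by $\rho$. So $\alpha+\overline\beta$ and $f\omega$ define cohomology classes on $\Sigma$. By Stokes' theorem, their cup product is
\begin{align}\label{cup}
\lim_{\varepsilon\to0}\int_{\Sigma_\varepsilon}\overline\beta\wedge f\omega+2\pi i\sum_{j=0}^3\res_{q_j}(F_jf\omega).
\end{align}
Here $F_j$ is a primitive of $\alpha$ near $q_j$. The set $\Sigma_\varepsilon$ is the complement of the coordinate disks $|s|<\varepsilon$ about $q_0,\dots,q_3$, with $s=z^{\pm1/N}$ at $q_0$ and $q_2$. The primitives of $\overline\beta$ contribute nothing to the boundary terms in the limit: their only pole is at $q_2$, where $f\omega$ is regular, and $f\omega$ has no residues.

At $q_1$ and $q_3$, the function $y$ is a coordinate and $\omega=N\,dy/\sinh\zeta$. Hence
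\begin{align*}
\res_{q_j}(F_jf\omega)=-\frac{N^2}{\sinh^2\zeta_1}\left(\ell_1+\frac{\ell_0}{z_j}\right)f(z_j)\,(b,\ z_j-z_0),\qquad j=1,3.
\end{align*}
The only other residue occurs at $q_0$, for $f=1/z$. Computing in the coordinate $1/y$, we find that it equals $4N^2\ell_0\,(b,-z_0)$. Put
\begin{align*}
(m_0,m_1):=\frac{2\pi N^2}{\sinh^2\zeta_1\int_\Sigma|\omega|^2}\left(\ell_1+\ell_0\cosh\zeta_1,\ \ell_0+\ell_1\cosh\zeta_1\right).
\end{align*}
This is an invertible linear function of $(\ell_0,\ell_1)$. The vanishing of (\ref{cup}) for $f=1$ and $f=1/z$ now reads
\begin{align*}
(\overline c-\overline{z_0},\ -b)=(bm_0,\ m_1-z_0m_0),\qquad
(k-\overline{z_0}c,\ -bc)=(bm_1,\ m_0-z_0m_1).
\end{align*}
The first components determine $m_0$ and $m_1$. Substituting them into the second components gives (\ref{P}).

If $N=2$, the classes of $\omega$ and $\omega/z$ form a basis of $H^1(\Sigma,\C)$, because a torus has no meromorphic function with a single simple pole. The converse then follows from Poincar\'e duality.
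\end{proof}

\subsection{The sign of the Bargmann invariant}
Put $C:=\M[\cos^2\theta]=\frac{1+k}2$ and $D:=\M[\sin^2\theta]=\frac{1-k}2$. The second equation in (\ref{P}) becomes
\begin{align}\label{P2}
2C\re z_0=(1+\sigma)\re c,\qquad 2D\im z_0=(1-\sigma)\im c.
\end{align}
The product formula for $\cosh\zeta-\cosh\zeta_1$ gives $|\cosh\zeta-\cosh\zeta_1|^2=P^2-Q^2$, where
\begin{align}\label{PQ}
P=\cosh r\cosh r_1-\cos\theta\cos\theta_1,\qquad Q=\sinh r\sinh r_1+\sin\theta\sin\theta_1.
\end{align}
Note that $P>|Q|$ except at $\zeta=\pm\zeta_1$.

\begin{prop}\label{sign}
Under the hypotheses of Proposition \ref{normal}, we have $\B(L_1,L_2,L_3)<0$.
\end{prop}
\begin{proof}
We first show that $\sigma<1$. If $\sigma\geq1$, then $\im z_0\im c\leq0$ by (\ref{P2}). Since $(\re z_0)^2<\sigma$, equations (\ref{P}) and (\ref{P2}) give
\begin{align*}
\sigma+k\leq2\re z_0\re c=\frac{2(1+k)(\re z_0)^2}{1+\sigma}<\frac{2(1+k)\sigma}{1+\sigma}.
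\end{align*}
This rearranges to $(\sigma-1)(\sigma-k)<0$, which contradicts $\sigma\geq1>k$.

By (\ref{data}), $L_2=\C(1,0)$ and $L_j=\C(b,z_j-z_0)$ for $j=1,3$. So $\B$ is a positive multiple of
\begin{align*}
T:=b^2+\re\left((z_3-z_0)\overline{(z_1-z_0)}\right)=\sigma+\cos2\theta_1-2\re(\overline{z_0}\cosh\zeta_1).
\end{align*}
Eliminating $z_0$ by (\ref{P2}), we obtain
\begin{align*}
-T=\frac{1+\sigma}{C}I_1+\frac{1-\sigma}{D}I_2,
\end{align*}
where
\begin{align*}
I_1=\re c\,\re\cosh\zeta_1-C\cos^2\theta_1,\qquad I_2=\im c\,\im\cosh\zeta_1+D\sin^2\theta_1.
\end{align*}

To estimate $I_2$, pair $\theta$ with $-\theta$. This conjugates $\cosh\zeta$. Of two conjugate values, the one on the same side of the real axis as $\cosh\zeta_1$ is closer to $\cosh\zeta_1$, and so has the larger weight. Hence $\im c\,\im\cosh\zeta_1\geq0$, and $I_2\geq D\sin^2\theta_1$.

Next, $I_1=\M[P\cos\theta\cos\theta_1]$ is a positive multiple of
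\begin{align*}
\lim_{R\to\infty}\int_{-R}^R\int_0^{2\pi}\cos\theta\cos\theta_1\ P^{2\nu-1}\left(1-\frac{Q^2}{P^2}\right)^{\nu-1}d\theta\,dr.
\end{align*}
Since $\nu\leq\frac12$, the factor $P^{2\nu-1}(1-Q^2/P^2)^{\nu-1}$ is strictly decreasing in $P$ when $Q\neq0$. Moreover, $Q\neq0$ almost everywhere because $\sinh\zeta_1\neq0$. Now pair $\theta$ with $\pi-\theta$. This preserves $Q$, and $P$ is smaller at the member of the pair where $\cos\theta\cos\theta_1>0$. Hence $I_1>0$ if $\cos\theta_1\neq0$.

If $\cos\theta_1=0$, then $I_1=0$ and $I_2\geq D>0$. In both cases $T<0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Suppose that $g=1$, or that $g\geq2$ and $S$ has a rotation $\rho$ of order at least $g+1$. By Lemma \ref{equal}, both (1) and (2) follow once we show that $S$ is not mixed.

Assume that $S$ is mixed. If $g=1$, Lemma \ref{central} provides the hypotheses of Proposition \ref{normal}. If $g\geq2$, the linear part of the rigid motion inducing $\rho$ rotates each $L_j$. It is therefore complex linear with three distinct eigenlines, and so it is a scalar $\lambda$. We have $\lambda\neq1$, since $\rho$ acts nontrivially on the tangent line at $q_1$. Thus $X\circ\rho=\lambda X$ after a translation. In both cases Proposition \ref{sign} gives $\B<0$, a contradiction.

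It remains to prove sharpness. Take $N=2$ and $\zeta_1=r_1+i\pi/2$ with $r_1>0$. The symmetry $\theta\mapsto\pi-\theta$ gives $\re c=0$. In (\ref{PQ}), $P$ is now independent of $\theta$ and $Q=\sinh r\sinh r_1+\sin\theta$. The weight $(P^2-Q^2)^{-1/2}$ is a power series in $Q^2$ with positive coefficients. The sum of its values at $r$ and $-r$ is therefore strictly increasing in $\sin^2\theta$, and so $C<D$.

Define $\sigma\in(0,1)$ and $z_0$ by
\begin{align*}
\frac{1-\sigma}{1+\sigma}=\frac{CD}{|c|^2+D^2},\qquad z_0=\frac{(1-\sigma)c}{2D}.
\end{align*}
Then (\ref{P}) holds, and
\begin{align*}
\frac{4(\sigma-|z_0|^2)}{(1+\sigma)^2}=1-\frac{C^2}{|c|^2+D^2}>0.
\end{align*}
We may thus put $b=(\sigma-|z_0|^2)^{1/2}$ and apply Lemma \ref{periods}. The resulting map is an immersion because $\beta$ has no zeros.

The form $\alpha$ has poles at both $q_1$ and $q_3$. Otherwise we would have a complete minimal torus whose only ends are one or two embedded planar ends. The maximum principle excludes one end, and Lee \cite{L} proved that there is no such torus with two. We have therefore found a mixed three-ended surface with distinct lines. Since $b<1$ and $|z_0|<1$,
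\begin{align*}
|\B|\leq\frac{b}{|z_1-z_0|}\leq\frac1{e^{r_1}-1}.
\end{align*}
Letting $r_1\to\infty$ completes the proof.\qed

\section{Holomorphicity in Arbitrary Genus}\label{sec4}
In this section, we prove Theorem \ref{thmB}. We combine Sard's theorem with the principle, going back to Douglas and Courant, that a conformal harmonic map is critical for the energy under changes of the conformal structure.

\begin{prop}\label{sard}
Fix $g\geq0$ and put $\xi_2=0$. Consider the pairs $\xi=(\xi_1,\xi_3)\in\C^2$, $\xi_1\neq\xi_3$, for which there is a mixed surface of genus $g$ with $L_j=\C(1,\xi_j)$. They form a set of measure zero.
\end{prop}
\begin{proof}
Given a marked surface $(\Sigma,q_1,q_2,q_3)$, choose smooth Beltrami differentials $\mu_1,\dots,\mu_{3g}$ that vanish near the $q_j$ and pair nondegenerately with the quadratic differentials having at most simple poles at the $q_j$. As $m$ ranges over a small ball $U\subset\C^{3g}$, the complex structures defined by $\sum m_i\mu_i$ fill an open subset of Teichm\"uller space. Countably many such families cover that space, so it suffices to treat one of them. Within it we use fixed coordinates $s$ near the $q_j$.

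For $m\in U$, $a\in(\C\setminus\{0\})^3$ and $\xi$ as above, put $A_j=a_j(1,\xi_j)$. There is a harmonic map $X$, unique up to a constant, with singular parts $A_1/s$, $A_2/\bar s$ and $A_3/s$. By linear elliptic theory it depends smoothly on $(m,a,\xi)$. With $B_j$ as in (\ref{AB}), define the smooth function
\begin{align*}
E(m,a,\xi):=\sum_j\re\langle A_j,B_j\rangle.
\end{align*}
Let a dot denote the derivative along a variation of the parameters. Green's formula outside small disks gives
\begin{align}\label{green}
\int_\Sigma\re\langle X,\,d{*d}\dot X\rangle=4\pi\sum_j\re\left(\langle\dot A_j,B_j\rangle-\langle A_j,\dot B_j\rangle\right).
\end{align}

Suppose that $X$ is conformal at the parameter $(m,a,\xi)$. Then $E=0$ by (\ref{orth}). We compute the derivatives of $E$ there.

If $m$ is fixed, then $\dot X$ is harmonic, and (\ref{green}) gives $\dot E=2\sum\re\langle\dot A_j,B_j\rangle$. Hence $\partial_aE=0$ by (\ref{orth}). For the variation $\dot\xi=\xi$, only the component $w$ contributes. It has no pole at $q_2$, so Lemmas \ref{energy} and \ref{indep} give
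\begin{align*}
\dot E=-\frac2\pi\int_\Sigma|\partial\overline w|^2<0.
\end{align*}

If only $m$ varies, then $\dot A_j=0$ and $d{*d}\dot X=-d(\dot{*}\,dX)$. Integrating by parts, we see that the left side of (\ref{green}) is the derivative in $m$ of the Dirichlet integral of the fixed map $X$ over the support of the $\mu_i$. This derivative vanishes because $X$ is conformal. Hence $\partial_mE=0$.

Thus $(m,a,\xi)$ lies on the smooth hypersurface $\{E=0,\ \partial_\xi E\neq0\}$, and it is a critical point of the projection of this hypersurface to the $\xi$-space. The proposition follows from Sard's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Discard the null set of triples in which two lines are equal or orthogonal. Locally, there is a unitary map depending smoothly on $L_2$ that takes $L_2$ to $\C(1,0)$. Proposition \ref{sard} then shows that the triples carrying a mixed surface of genus $g$, with negative end parallel to $L_2$, form a null set. Take the union over all $g$ and all labelings of the lines. Outside this union no surface is mixed, and Lemma \ref{equal} applies.
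\end{proof}

\section{Desingularization of the Lagrangian Catenoid and a Plane}\label{sec5}
In this section, we prove parts (1) and (2) of Theorem \ref{thmC}. Let $N=g+1$, $\nu=1/N$ and $\delta=\pi\nu/2$, so that $\delta\leq\pi/4$.

\subsection{The Weierstrass data and the periods}
Let $\Sigma$ be the hyperelliptic curve $v^2=y^{2N}-1$, which has genus $g$, and put $z=y^N+v$. Then $1/z=y^N-v$, so $\Sigma$ is the curve (\ref{curve}) with $\zeta_1=i\pi/2$. Let $q_0,q_1,q_2,q_3$ be the points where $z=0,i,\infty,-i$. For $t>0$, define
\begin{align}\label{Sg}
\alpha=\left(\frac1z,\ t\right)\frac{dy}{y^2v},\qquad\beta=(tz,\ -1)\frac{dy}{v}.
\end{align}
Clearly $\alpha\cdot\beta=0$. The only poles are double poles of $\alpha$ at $q_1,q_3$ and of $\beta$ at $q_2$. The form $\beta$ does not vanish where $y$ is finite, and $\alpha$ does not vanish at $q_0$.

The automorphism $\mu(y,v)=(e^{-2i\delta}y,-v)$ has order $2N$ and sends $z$ to $-z$. It satisfies
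\begin{align*}
\mu^*(\alpha+\overline\beta)=R(\alpha+\overline\beta),\qquad R(u,w):=e^{2i\delta}(u,-w).
\end{align*}
Its square fixes each $q_j$ and multiplies $\alpha$ and $\beta$ by $e^{\pm2\pi i\nu}\neq1$. So there are no residues.

\begin{lemma}
The form $\alpha+\overline\beta$ is exact if and only if $t=t_g$. Moreover, $t_g>1$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the arc $y=e^{i\nu(\pi/2+\varphi)}$, $|\varphi|\leq\pi/2$, which joins two consecutive branch points. The cycle above $\gamma$ and its images under the powers of $\mu$ generate $H_1(\Sigma)$. The part of $\alpha+\overline\beta$ that is even in $v$ is the exact form $d(y^{-1}+t\bar y,0)$. We therefore need the integral over a lift of $\gamma$ of the odd part,
\begin{align}\label{odd}
\left(\frac{y^{N-2}dy}{v}+t\,\overline{\left(\frac{y^Ndy}{v}\right)},\quad t\,\frac{dy}{y^2v}-\overline{\left(\frac{dy}{v}\right)}\right).
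\end{align}
On one lift we have $v=ie^{i\varphi/2}\sqrt{2\cos\varphi}$, so that
\begin{align*}
\int_\gamma\frac{y^{n-1}dy}{v}=\nu e^{in\delta}I\left(n\nu-\tfrac12\right),\qquad I(x):=\int_{-\pi/2}^{\pi/2}\frac{\cos x\varphi}{\sqrt{2\cos\varphi}}\,d\varphi.
\end{align*}
Taking $n=N\mp1$ and $n=\mp1$, we find that the integral of (\ref{odd}) is
\begin{align*}
\nu e^{-i\delta}\left(I\left(\tfrac12-\nu\right)-t\,I\left(\tfrac12+\nu\right)\right)(i,\ -1).
\end{align*}
The function $I$ is positive and strictly decreasing on $[0,1]$. So there is exactly one solution $t$, and it exceeds $1$. Cauchy's integral
\begin{align*}
I(x)=\frac{\pi^{3/2}}{\Gamma\left(\frac34+\frac x2\right)\Gamma\left(\frac34-\frac x2\right)}
\end{align*}
identifies it with (\ref{tg}).
\end{proof}

From now on $t=t_g$. We define $S_g$ as the image of $X=\int_{q_0}(\alpha+\overline\beta)$. It is a mixed three-ended surface, and
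\begin{align}\label{sym}
X\circ\mu=RX,\qquad X(\bar y,\bar v)=\overline{X(y,v)}.
\end{align}
These symmetries generate a dihedral group of order $4N$. Equivariance under $\mu^2$ forces the constant terms at the ends to vanish, so
\begin{align}\label{asym}
X=\frac{(1,\pm it)}{y}+o(1)\quad\text{at }q_1,q_3,\qquad X=(2t\bar y,0)+o(1)\quad\text{at }q_2.
\end{align}
This proves Theorem \ref{thmC}(1), apart from embeddedness.

\subsection{Embeddedness}
As in \cite{HM1}, we confine a fundamental piece to a wedge and show that the piece itself is embedded.

Let $\Omega$ be the part of $\Sigma\setminus\{q_0,q_1,q_2,q_3\}$ where $|\arg y|\leq\delta$. Through $z=e^\zeta$ and $y=(\cosh\zeta)^\nu$, it is identified with
\begin{align*}
\{\zeta=r+i\theta\ |\ |\theta|\leq\pi/2\}\setminus\{\pm i\pi/2\}.
\end{align*}
Its boundary consists of the two sets $\Gamma_\pm=\{\arg y=\mp\delta\}$. Explicitly, $\Gamma_\pm$ is the pair of half-lines where $|\theta|=\pi/2$ and $\pm r\theta<0$. The sets $\mu^j(\Omega)$ cover $\Sigma\setminus\{q_0,q_1,q_2,q_3\}$, and $\mu(\Gamma_-)=\Gamma_+$. On $\Omega$, the data (\ref{Sg}) become
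\begin{align}\label{strip}
N\,du=\frac{e^{-\zeta}d\zeta}{y\cosh\zeta}+t\,\overline{\left(\frac{e^\zeta y\,d\zeta}{\cosh\zeta}\right)},\qquad
N\,dw=\frac{t\,d\zeta}{y\cosh\zeta}-\overline{\left(\frac{y\,d\zeta}{\cosh\zeta}\right)}.
\end{align}

\begin{lemma}\label{wedge}
On $\Omega$ we have $u\neq0$ and $|\arg u|\leq\delta$. Moreover, $\arg u=\pm\delta$ exactly on $\Gamma_\pm$.
\end{lemma}
\begin{proof}
On $\Gamma_\pm$, formula (\ref{strip}) gives
\begin{align*}
Nu_\zeta=-e^{\pm i\delta}\frac{e^{-r}}{|y|\sinh r},\qquad Nu_{\bar\zeta}=e^{\pm i\delta}\frac{te^r|y|}{\sinh r}.
\end{align*}
So $u_r\in e^{\pm i\delta}\R$ there, and the outward normal derivative $\partial_nu$ is a positive multiple of $\pm ie^{\pm i\delta}$. Each boundary half-line ends at $q_1$ or $q_3$, and hence (\ref{asym}) gives $u\in e^{\pm i\delta}\R$ on $\Gamma_\pm$.

Consider the nonconstant harmonic function $f=-\im(e^{-i\delta}u)$. It vanishes on $\Gamma_+$. On $\Gamma_-$ we have $\partial_nf\geq0$, since $\cos2\delta\geq0$. By (\ref{asym}) and $X(q_0)=0$, the lower limit of $f$ at each $q_j$ is nonnegative. The maximum principle and Hopf's lemma show that $f$ cannot attain its minimum in the interior or on $\Gamma_-$. Hence $f>0$ on $\Omega\setminus\Gamma_+$.

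By (\ref{sym}), also $\im(e^{i\delta}u)>0$ on $\Omega\setminus\Gamma_-$. The two inequalities prove the lemma.
\end{proof}

\begin{lemma}\label{piece}
The map $X$ is injective on $\Omega$.
\end{lemma}
\begin{proof}
Let $\Omega^+=\Omega\cap\{\theta>0\}$ and $h=\im w$. By (\ref{strip}), we have $N\,d(\im u)=\im(F\,d\zeta)$ and $N\,dh=\im(G\,d\zeta)$, where
\begin{align*}
F=\frac{e^{-\zeta}-te^\zeta y^2}{y\cosh\zeta},\qquad G=\frac{t+y^2}{y\cosh\zeta}.
\end{align*}
Write $y^2=me^{i\psi}$ with $m>0$. On $\Omega^+$ we have $|\psi|=2\nu|\arg\cosh\zeta|\leq\theta$, and therefore
\begin{align*}
-|y\cosh\zeta|^2\im(F\overline G)=t(e^{-r}+m^2e^r)\sin\theta+m(e^{-r}+t^2e^r)\sin(\theta+\psi)>0.
\end{align*}
Thus $d(\im u)$ and $dh$ are independent at every point of $\Omega^+$.

The function $h$ vanishes on $\{\theta=0\}$. By (\ref{asym}), it tends to $0$ at $q_0$ and $q_2$, and to $+\infty$ at $q_1$. On $\{\theta=\pi/2\}$ we have
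\begin{align*}
Nh_r=-\frac{\cos\delta}{\sinh r}\left(\frac t{|y|}+|y|\right),
\end{align*}
so $h$ maps each of the two upper half-lines diffeomorphically onto $(0,\infty)$. By the maximum principle, $h>0$ on $\Omega^+$.

Each level set of $h$ in $\Omega^+$ is thus a compact $1$-manifold with exactly two boundary points. It contains no closed curve, again by the maximum principle, so it is a single arc. The function $\im u$ is strictly monotone along this arc. Hence $X$ is injective on $\Omega^+$.

By (\ref{sym}), $X$ is also injective on $\Omega\cap\{\theta<0\}$, where $h<0$. On $\{\theta=0\}$ we have $h=0$, while $u$ is real with $u_r>0$. This proves the lemma.
\end{proof}

\begin{prop}
The surface $S_g$ is embedded.
\end{prop}
\begin{proof}
By Lemma \ref{wedge}, $u$ vanishes only at $q_0$. Suppose that $X(p)=X(\mu^jp')$ with $p,p'\in\Omega$. Then $u(p)=e^{2ij\delta}u(p')$, so $j\equiv0$ or $\pm1$ modulo $2N$. Exchanging $p$ and $p'$ if necessary, we may take $j\in\{0,1\}$. If $j=1$, Lemma \ref{wedge} gives $p'\in\Gamma_-$, and so $\mu p'\in\Omega$. In both cases Lemma \ref{piece} gives $p=\mu^jp'$. Hence the proper immersion $X$ is injective.
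\end{proof}

\subsection{The limit as $g\to\infty$}
\begin{proof}[Proof of Theorem \ref{thmC}(2)]
The set $\{|y|\neq1\}\subset\Sigma$ consists of four disks, centered at $q_0,\dots,q_3$, each with coordinate $y$ or $1/y$. As $N\to\infty$, we have $t\to1$. Locally uniformly, $v\to\pm i$ on the two disks where $|y|<1$, and $v/y^N\to\pm1$ on the two disks where $|y|>1$. By (\ref{Sg}), (\ref{asym}) and $X(q_0)=0$, the map $X$ converges locally smoothly to
\begin{align*}
\left(y^{-1}+\bar y,\ \pm i(y^{-1}-\bar y)\right)\quad(|y|<1),\qquad (2\bar y,0)\ \text{ and }\ (2/y,0)\quad(|y|>1).
\end{align*}
By (\ref{LC}), these maps parametrize the four components of the complement of the waist circle in $\Sigma_{LC}\cup Q_2$.

It remains to control the collar $\big||y|-1\big|\leq\varepsilon$, where $\varepsilon\leq\frac12$. We have $|z|^{\pm1}\leq|y|^N+|v|$ and
\begin{align*}
\frac{1+|y|^N}{|v|}\leq\left|\frac{1+|y|^N}{1-|y|^N}\right|^{1/2}\leq\left|\frac{1+|y|}{1-|y|}\right|^{1/2}.
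\end{align*}
So $|dX|\leq K\big|1-|y|\big|^{-1/2}|dy|$ on the collar, with $K$ independent of $N$. Integrating along radial segments, we see that the image of the collar lies within $2K\sqrt\varepsilon$ of the image of its boundary. For large $N$, the latter lies within $O(\varepsilon)$ of the waist circle. Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\section{Classification of Embedded Surfaces with $4(g+1)$ Symmetries}\label{sec6}
In this section, we prove Theorem \ref{thmC}(3). Let $S$ be an embedded three-ended surface of genus $g\geq2$ with at least $4(g+1)$ symmetries. By Lemma \ref{equal}, it is not holomorphic for any orthogonal complex structure.

The directions of the three ends span $\R^4$. Otherwise some nonzero linear function would be bounded, hence constant, on $S$, and $S$ would lie in $\R^3$. Embeddedness would then make the ends parallel, and the same argument would show that $S$ is a plane.

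It follows that the symmetry group acts faithfully on $\Sigma$. It is therefore finite, and we may assume that it fixes the origin. Following \cite{HM1,LY1}, let $\mathcal G$ be the subgroup preserving the orientation of $S$, and let $\mathcal H\subset\mathcal G$ be the normal subgroup preserving each end. Then $|\mathcal G|\geq2(g+1)$, and $\mathcal G/\mathcal H$ embeds in the symmetric group $\mathfrak S_3$.

A finite group of holomorphic automorphisms with a common fixed point is cyclic. So $\mathcal H$ has a generator $\rho$, say of order $N$, and $X\circ\rho=AX$ with $A\in O(4)$. The map $A$ acts on the direction plane of each end as a rotation of order $N$.

\subsection{The case $N\geq3$}
Since the planes span $\R^4$, the map $A$ has no real eigenvalue. Suppose first that its two rotation angles in $(0,\pi)$ are different. Then it has only two invariant planes, and they are orthogonal. One of them is parallel to exactly one end, and the other to the remaining two. Choose orthonormal coordinates $(u,w)$ in which the first plane is $\{u=0\}$ and its end is positive. By Lemma \ref{energy} and (\ref{orth}), $w$ is meromorphic with a single simple pole. This is impossible.

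Hence $A$ is multiplication by a scalar $\lambda$ for some orthogonal complex structure, and the ends are parallel to complex lines. By Lemma \ref{equal}, $S$ is mixed. The automorphism $\rho$ acts at $q_1,q_2,q_3$ by $\lambda^{-1},\lambda,\lambda^{-1}$, and $\lambda\neq\lambda^{-1}$. Since $\mathcal H$ is normal, $\mathcal G$ must fix $q_2$. Thus $2(g+1)\leq|\mathcal G|\leq2N$. Proposition \ref{normal} now applies and gives $N=g+1$, so $|\mathcal G|=2N$.

An element of $\mathcal G\setminus\mathcal H$ induces a M\"obius transformation of the $z$-sphere that fixes $0$ and $\infty$ and exchanges $z_1$ and $z_3$. Therefore $z_3=-z_1$, that is, $\cosh\zeta_1=0$. The measure $\mathfrak m$ is then invariant under $z\mapsto-z$, so $c=0$. Since $|k|<1$, equations (\ref{P}) give $z_0=0$ and $b^2=-k$. By Lemma \ref{periods}, the data (\ref{data}) are completely determined. So this case contains at most one surface up to similarity.

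\subsection{The case $N=2$}
Here $A=-I$. As $S$ is embedded, $\rho$ has at most one fixed point besides the ends. The Riemann--Hurwitz formula shows that it has exactly one, and that $g$ is odd. This point is fixed by $\mathcal G$, so $\mathcal G$ is cyclic and $|\mathcal G/\mathcal H|\leq3$. Then $|\mathcal G|\leq6<2(g+1)$, a contradiction.

\subsection{The case $N=1$}
Here $g=2$ and $\mathcal G\simeq\mathfrak S_3$. Let $\tau,\iota\in\mathcal G$ have orders $3$ and $2$. A cyclic cover cannot have exactly one branch value. The Riemann--Hurwitz formula therefore shows that $\Sigma/\langle\tau\rangle$ is a sphere and that $\tau$ has four fixed points $p_1,\dots,p_4$. None of them is an end, and their images in $\R^4$ are distinct. So $\tau$ acts by $(u,w)\mapsto(e^{2\pi i/3}u,w)$ in suitable orthonormal coordinates.

Choose a coordinate $x$ on the quotient such that the ends lie over $x=\infty$ and $\iota$ induces $x\mapsto-x$. The function $w$ descends to a harmonic function on $\C$ of at most linear growth. Hence $w=ax+a'\bar x+\text{const}$, and (\ref{conf}) becomes
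\begin{align*}
\partial u\,\partial\overline u=-a\overline{a'}\,dx^2.
\end{align*}
We have $aa'\neq0$, since otherwise each of $u$ and $w$ would be holomorphic or antiholomorphic. It follows that $\Psi=\partial u/dx$ is finite and nonzero away from the $p_i$, including at the ends.

At $p_i$, the form $dx$ has a double zero and $dw=0$. Since $X$ is an immersion, one of $\partial u$ and $\partial\overline u$ is nonzero there, and the other vanishes to order $4$. Thus $\Psi$ has order $2\epsilon_i$ at $p_i$, where $\epsilon_i=\pm1$ and $\tau$ acts on the tangent line at $p_i$ by $e^{-2\pi i\epsilon_i/3}$. With $x_i=x(p_i)$, we obtain
\begin{align*}
\Psi^3=\text{const}\cdot\prod_{i=1}^4(x-x_i)^{2\epsilon_i},\qquad\sum_{i=1}^4\epsilon_i=0.
\end{align*}
The form $\Psi\,dx$ has no residue at the ends, so $\sum\epsilon_ix_i=0$.

On the other hand, $\iota$ conjugates $\tau$ to $\tau^{-1}$, so it permutes the $p_i$ and reverses the signs $\epsilon_i$. After relabeling, $\epsilon_1=\epsilon_2=1$, $x_3=-x_1$ and $x_4=-x_2$. Then $x_1+x_2=0$, which gives $x_2=x_3$, a contradiction.

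Only the case $N\geq3$ occurs, and it contains at most one surface up to similarity. Since $S_g$ satisfies the hypotheses, $S$ is similar to $S_g$. This completes the proof of Theorem \ref{thmC}.\qed

\end{document}
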